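\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\rdA}{\,\mathrm{dA}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\sc The local circular law:\\ a proof by adaptive row exposure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the local circular law in the general form due to Yin: on all scales down to $N^{-1/2+\e}$, around every point of the plane, and with no condition on the third moments or the smoothness of the entries. We compare $|\det(X-z)|^2$ with its expectation, which is explicit. The rows of $X$ are revealed one at a time. An elementary inequality for Gram determinants shows that among $m$ hidden rows there is always one whose exposure changes the conditional expectation by a relative amount $O(m^{-1/2})$. The last few rows are handled by a crude bound on the smallest singular value for most $z$, which we also prove. The bulk and the edge are treated together, and no result from random matrix theory is used.
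\end{abstract}

\section{Introduction and Main result}

Let $X$ be an $N\times N$ matrix with independent centered entries of variance $1/N$, and let $\mu_1,\dots,\mu_N$ be its eigenvalues. According to the circular law, the eigenvalues spread uniformly over the unit disk $\D$ as $N\to\infty$. The complex Gaussian case goes back to Ginibre \cite{Gin}. For general i.i.d.\ entries, the work of Girko \cite{Gir}, Bai \cite{Bai} and many others led to the theorem of Tao and Vu \cite{TV10}, which needs only two moments. The usual starting point is the identity
\begin{equation}\label{girko}
\sum_{j=1}^N F(\mu_j)=\frac1{2\pi}\int\Delta F(z)\,\log|\det(X-z)|\rdA(z),\qquad F\in C_c^2(\C),
\end{equation}
where $\mathrm{dA}$ is Lebesgue measure. Following Girko, one studies the determinant through the singular values of $X-z$. The smallest of them needs a separate argument, which for discrete entries usually comes from Littlewood--Offord theory \cite{RV,TV08}.

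The local circular law concerns test functions supported on shrinking disks. Bourgade, Yau and Yin reached the optimal scale $N^{-1/2+\e}$ away from the unit circle \cite{BYY1}, and then near the circle when the third moments of the entries vanish \cite{BYY2}. Tao and Vu \cite{TV15} obtained a local law under a similar moment condition. Yin \cite{Yin} removed the condition, using a polynomial expansion of Green's functions to gain a factor $N^{-1/2}$ in a comparison with the Gaussian ensemble. Later, G\"otze, Naumov and Tikhomirov \cite{GNT} worked under weaker moment assumptions. Alt, Erd\H{o}s and Kr\"uger allowed a variance profile, in the bulk \cite{AEK18} and at the edge \cite{AEK21}, where their proof rests on an optimal local law at a cusp. Dynamical proofs of related Green's function estimates are also available, see for example \cite{CES}. All proofs of the local circular law known to us combine fine estimates on the Green's function of the Hermitization of $X-z$ with a bound on the smallest singular value.

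Here we prove Yin's theorem by working with the determinant directly. There is no self-consistent equation, stability analysis, fluctuation averaging or comparison with a Gaussian matrix, and no Littlewood--Offord theory. The only nonelementary result we quote is Burkholder's inequality.

\begin{definition}\label{def:dom}
An $N$-dependent event holds \emph{with overwhelming probability} if, for each $D>0$, its probability is at least $1-N^{-D}$ once $N\ge N_0(D)$. For random $W$ and deterministic $\Psi$, we write $W\prec\Psi$ if, for each $\sigma>0$, the event $|W|\le N^\sigma\Psi$ holds with overwhelming probability. Such a statement is \emph{uniform} in a parameter if $N_0$ does not depend on that parameter.
\end{definition}

The entries of $X$ may be real or complex, and need not be identically distributed. We assume that there are constants $\kappa_p$, independent of $N$, such that
\begin{equation}\label{moments}
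\E X_{ij}=0,\qquad \E|X_{ij}|^2=\frac1N,\qquad \E|\sqrt N X_{ij}|^p\le\kappa_p\quad\text{for all }p\ge2 .
\end{equation}
The last condition follows from the subexponential decay $\P(|\sqrt NX_{ij}|>\lambda)\le\vartheta^{-1}e^{-\lambda^\vartheta}$ assumed in \cite{Yin}. Fix a compactly supported $C^2$ function $f:\C\to\R$. For $z_0\in\C$ and $s\in[0,1/2]$, put $f_{z_0}(\mu)=N^{2s}f(N^s(\mu-z_0))$.

\begin{theorem}[Local circular law]\label{main}
Let $X$ have independent entries satisfying \eqref{moments}. Then
\begin{equation}\label{lcl}
\frac1N\sum_{j=1}^N f_{z_0}(\mu_j)-\frac1\pi\int_\D f_{z_0}(z)\rdA(z)\prec N^{-1+2s},
\end{equation}
uniformly in $z_0\in\C$ and $s\in[0,1/2]$.
\end{theorem}

This contains Theorem 1.2 of \cite{Yin}, including the cases that are quoted there from \cite{BYY1,BYY2}.

\medskip

The closest earlier work is the following. Tao and Vu \cite{TV15} used the exact second moment of $\det(X-z)$ to bound the log-determinant from above, and our upper bound is the same. Han and Song \cite{HS} recently showed that the second moment also gives a matching lower bound up to an error $o(N)$, and deduced global laws for very general variance profiles. They use a fourth moment estimate, the Paley--Zygmund inequality and concentration, under a regularity condition that excludes atoms. Theorem \ref{main} needs an error $N^{\sigma}$ and must allow atoms, and our lower bound is obtained differently.

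We also borrow several general ideas. Computing a random determinant row by row is Girko's method of perpendiculars, see \cite{NV}. Incremental exposure is also the basis of the proof of the sparse circular law in \cite{SSS}. Following conditional expectations of a determinant is familiar from Marcus, Spielman and Srivastava \cite{MSS}, and choosing the next vector by an averaging argument from Batson, Spielman and Srivastava \cite{BSS}. Testing one row against the normal vector of the others is standard in invertibility problems \cite{RV,TV08}. We do not know of an earlier appearance of the two steps that make the proof short: the adaptive order of the rows (Lemma \ref{lem:row}), and the use of many nearby shifts in Section \ref{sec:small}.

In Section \ref{sec:reduction} we reduce the theorem to three lemmas and describe the strategy. The lemmas are proved in Sections \ref{sec:det} and \ref{sec:small}.

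\section{Proof of Theorem \ref{main}}\label{sec:reduction}

Throughout, $N$ is sufficiently large, and constants $C$, $C_p$ may depend on the $\kappa_p$. We write $|v|$ for the Euclidean norm of a vector and $\|A\|$ for the operator norm of a matrix. The event
\[
\Omega_0:=\{\|X\|\le N\}
\]
holds with overwhelming probability, by \eqref{moments} and $\|X\|\le N\max_{ij}|X_{ij}|$. Put $K:=\{z\in\C:|z|\le 3N\}$ and
\[
U(z):=\begin{cases}(|z|^2-1)/2,&|z|\le1,\\ \log|z|,&|z|\ge1,\end{cases}
\qquad
u(z):=\log|\det(X-z)|-NU(z).
\]
The function $U$ is $C^1$ and $\Delta U=2\cdot\mathbf 1_\D$. Hence \eqref{girko} gives
\begin{equation}\label{girko2}
\frac1N\sum_j f_{z_0}(\mu_j)-\frac1\pi\int_\D f_{z_0}\rdA=\frac1{2\pi N}\int\Delta f_{z_0}(z)\,u(z)\rdA(z).
\end{equation}
It is enough to show that $u$ is small at most points.

\begin{lemma}\label{lem:main}
For any $\sigma,D>0$ and large $N$,
\[
\int_K\P\big(|u(z)|>N^\sigma\big)\rdA(z)\le N^{-D}.
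\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\sigma>0$ and let $B:=\{z\in K:|u(z)|>N^\sigma\}$. By Lemma \ref{lem:main}, Fubini's theorem and Markov's inequality, the event $\Omega_0\cap\{\area(B)\le N^{-8}\}$ holds with overwhelming probability. We work on this event, which does not depend on $z_0$ or $s$.

Since $|\mu_j|\le N$, each of the functions $\log|z-\mu_j|$ and $U(z)$ has $L^2(K)$ norm at most $CN\log N$. By the Cauchy--Schwarz inequality,
\[
\int_B|u|\rdA\le N^{-4}\,\|u\|_{L^2(K)}\le CN^{-2}\log N\le N^{-1}.
\]
If $|z_0|>2N$, both terms on the left of \eqref{lcl} vanish. Otherwise $f_{z_0}$ is supported in $K$. Splitting the integral in \eqref{girko2} between $K\setminus B$ and $B$, we find
\[
\Big|\int\Delta f_{z_0}\,u\rdA\Big|\le N^{\sigma+2s}\|\Delta f\|_{L^1}+N^{4s-1}\|\Delta f\|_{L^\infty}.
\]
As $4s-1\le 2s$ and $\sigma$ is arbitrary, \eqref{lcl} follows.
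\end{proof}

Lemma \ref{lem:main} is a consequence of the next three lemmas. Let
\[
M(z):=\E|\det(X-z)|^2,
\]
and let $\tau(z)$ be the smallest singular value of $X-z$. From now on $\e\in(0,1)$ is fixed and
\[
L:=\lceil N^\e\rceil .
\]

\begin{lemma}[Second moment]\label{lem:second}
For all $z\in\C$, we have $N^{-2}\le M(z)\,e^{-2NU(z)}\le N^2$.
\end{lemma}

\begin{lemma}[Lower bound on the determinant]\label{lem:lower}
With overwhelming probability, uniformly in $z\in K$,
\[
|\det(X-z)|^2\ge M(z)\Big(\frac{\tau(z)}{6N}\Big)^{2L}.
\]
\end{lemma}

\begin{lemma}[Smallest singular value for most $z$]\label{lem:small}
For any $D>0$ and large $N$,
\[
\int_K\P\big(\tau(z)\le e^{-4L^2}\big)\rdA(z)\le N^{-D}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We may assume $\sigma<1$. Take $\e=\sigma/4$. By Lemma \ref{lem:second} and Markov's inequality, $\P(u(z)>N^\sigma)\le N^2e^{-2N^\sigma}$. If the bound of Lemma \ref{lem:lower} holds at $z$ and $\tau(z)>e^{-4L^2}$, then Lemma \ref{lem:second} gives
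\[
u(z)\ge-\log N-L\big(4L^2+\log(6N)\big)\ge-N^\sigma .
\]
Now integrate the exceptional probabilities over $K$, using Lemma \ref{lem:small} and $\area(K)=9\pi N^2$.
\end{proof}

\subsection{Basic strategy of proving Lemmas \ref{lem:lower} and \ref{lem:small}}

Reveal the rows one at a time, and let $Z_m$ be the conditional expectation of the squared determinant when $m$ rows are still hidden. If the row $y_j$ is revealed next, then $Z_{m-1}=y_jQ_jy_j^*$ for a positive semidefinite matrix $Q_j$ that is already known. The relative variance of this quadratic form is $O(\|Q_j\|/Z_m)$. We do not try to estimate $\|Q_j\|$ for a prescribed $j$. Instead we prove the deterministic inequality
\[
\sum_{j\text{ hidden}}\|Q_j\|\le Z_m ,
\]
and reveal a row with $\|Q_j\|\le Z_m/m$. The relative variances then add up to $O(\sum 1/m)=O(\log N)$, whatever the value of $z$. Each step is concentrated as long as $m>L$. The last $L$ rows cost a factor $(\tau(z)/6N)^2$ each.

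Since only $L$ rows are left, a very weak bound on $\tau(z)$ suffices. If $\tau(z)$ is extremely small at a typical point $z$, then some column of $(X-z)^{-1}$, say the $i$-th, is extremely large at $L$ nearby shifts as well. This produces $L$ approximate eigenvectors with distinct eigenvalues. They are linearly independent, and they do not depend on the $i$-th row. That row must therefore nearly satisfy $L$ independent linear equations, which is very unlikely.

\section{Proof of Lemmas \ref{lem:second} and \ref{lem:lower}}\label{sec:det}

Fix $z$ and let $Y:=\sqrt N(X-z)$. The rows of $Y$ are
\[
y_j=\xi_j+a_j,\qquad a_j:=-\sqrt N z\,e_j^T,
\]
where $\xi_j$ is the $j$-th row of $\sqrt NX$ and $e_j$ is the $j$-th standard column vector. For a set of indices $S$, we write $y_S$, $\xi_S$, $a_S$ for the corresponding lists of rows.

\subsection{Preliminary lemmas}

Let $\|\cdot\|_p$ be the norm of $L^p(\P)$. Burkholder's inequality \cite{Bur}, combined with the triangle inequality in $L^{p/2}$, says that real or complex martingale differences $d_k$ satisfy
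\begin{equation}\label{burk}
\Big\|\sum_kd_k\Big\|_p^2\le C_p\sum_k\|d_k\|_p^2,\qquad p\ge2 .
\end{equation}
The following consequence is standard (compare \cite[Lemma B.26]{BS}).

\begin{lemma}\label{lem:quad}
Let $\xi$ be a row of $\sqrt NX$. Let $a$ be a deterministic row vector and $Q$ a deterministic positive semidefinite matrix. Put $y=\xi+a$ and $q:=\E\,yQy^*=\tr Q+aQa^*$. Then for $p\ge2$,
\[
\E\,|yQy^*-q|^p\le C_p\big(\|Q\|\,q\big)^{p/2}.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ be the coordinates of $\xi$. Then $yQy^*-q$ is the sum of the martingale differences
\[
d_k=Q_{kk}(|x_k|^2-1)+2\re\Big[x_k\Big((Qa^*)_k+\sum_{l<k}Q_{kl}\bar x_l\Big)\Big].
\]
By independence, \eqref{moments}, and \eqref{burk} applied to the inner sum,
\[
\|d_k\|_p^2\le C_p\Big(|(Qa^*)_k|^2+\sum_{l}|Q_{kl}|^2\Big).
\]
A second application of \eqref{burk} gives $\|yQy^*-q\|_p^2\le C_p(aQ^2a^*+\tr Q^2)\le C_p\|Q\|q$.
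\end{proof}

For a list $v=(v_1,\dots,v_k)$ of row vectors in $\C^N$, let $\Gamma(v):=\det(v_iv_j^*)_{i,j\le k}$ be its Gram determinant, with $\Gamma(\emptyset)=1$. It does not depend on the order of the list, and for $k=N$ it is the squared modulus of the determinant with these rows. We will often use the base-times-height formula
\begin{equation}\label{height}
\Gamma(v,w)=\Gamma(v)\,\dist(w,\spn v)^2\le\Gamma(v)\,|w|^2 .
\end{equation}

\begin{lemma}\label{lem:expand}
Let $J\subset\{1,\dots,N\}$ have $m$ elements, and let $v$ be a list of $N-m$ deterministic row vectors. Then
\begin{equation}\label{expand}
\E\,\Gamma(v,y_J)=\sum_{S\subset J}(m-|S|)!\;\Gamma(v,a_S).
\end{equation}
\end{lemma}

\begin{proof}
By multilinearity, $\det(v,y_J)=\sum_{S\subset J}\pm\det(v,a_S,\xi_{J\setminus S})$. For any two different terms, there is a centered row $\xi_i$ that enters one of them linearly and is absent from the other. The terms are therefore orthogonal in $L^2(\P)$, and
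\[
\E\,\Gamma(v,y_J)=\sum_{S\subset J}\E\,\Gamma(v,a_S,\xi_{J\setminus S}).
\]
Since $\E\,\xi_i^*\xi_i=I$, we have $\E\dist(\xi_i,H)^2=N-\dim H$ for every fixed subspace $H\subset\C^N$. By \eqref{height}, $\E\,\Gamma(w,\xi_i)=(N-k)\Gamma(w)$ for any fixed list $w$ of $k$ vectors; both sides vanish if the list is linearly dependent. Integrating out the $m-|S|$ random rows in turn produces the factor $(m-|S|)!$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:second}]
Apply \eqref{expand} with $J=\{1,\dots,N\}$. Since $\Gamma(a_S)=(N|z|^2)^{|S|}$,
\[
M(z)=\frac{N!}{N^N}\sum_{k=0}^N\frac{(N|z|^2)^k}{k!}.
\]
If $|z|\ge1$, the last term is the largest, so $|z|^{2N}\le M(z)\le(N+1)|z|^{2N}$. If $|z|\le1$, then
\[
M(z)\,e^{-2NU(z)}=\frac{N!\,e^N}{N^N}\;\P(\mathcal N\le N),
\]
where $\mathcal N$ is a Poisson variable of mean $N|z|^2\le N$. The first factor lies in $[1,e\sqrt N]$ by Stirling's bounds. The second lies in $[1/(N+1),1]$ by Markov's inequality.
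\end{proof}

\subsection{Choice of the next row}

Let $J$ and $v$ be as in Lemma \ref{lem:expand}, with $m\ge1$, and put $Z:=\E\,\Gamma(v,y_J)$. A determinant is linear in each row. Hence for each $j\in J$ there is a positive semidefinite matrix $Q_j$ such that
\begin{equation}\label{defQ}
wQ_jw^*=\E\,\Gamma(v,w,y_{J\setminus\{j\}})
\end{equation}
for all deterministic row vectors $w$. By independence of the rows, $\E\,y_jQ_jy_j^*=Z$.

\begin{lemma}\label{lem:row}
We have $\sum_{j\in J}\|Q_j\|\le Z$. In particular, $\|Q_j\|\le Z/m$ for some $j\in J$.
\end{lemma}

\begin{proof}
Apply \eqref{expand} to the right side of \eqref{defQ} with $|w|=1$. By \eqref{height}, $\Gamma(v,w,a_S)\le\Gamma(v,a_S)$. Taking the supremum over $w$ gives
\[
\|Q_j\|\le\sum_{S\subset J\setminus\{j\}}(m-1-|S|)!\;\Gamma(v,a_S).
\]
When we sum over $j$, each proper subset $S$ of $J$ occurs $m-|S|$ times. Therefore
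\[
\sum_{j\in J}\|Q_j\|\le\sum_{S\subsetneq J}(m-|S|)!\;\Gamma(v,a_S)\le Z .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:lower}}

\textbf{1. The order of exposure.} Start with $J_N=\{1,\dots,N\}$. Suppose that the rows outside a set $J_m$ of size $m$ have been revealed, and let $\mathcal F_m$ be the $\sigma$-algebra generated by these rows and their indices. Let $Z_m$ and $Q_j$ be the quantities of the previous subsection, with $J=J_m$ and with $v$ equal to the list of revealed rows. By Lemma \ref{lem:row}, there is a smallest index $j_m\in J_m$ such that $\|Q_{j_m}\|\le Z_m/m$. Reveal $y_{j_m}$ and set $J_{m-1}=J_m\setminus\{j_m\}$. We stop when $L$ rows remain. By construction,
\[
Z_N=N^NM(z)>0,\qquad Z_{m-1}=y_{j_m}Q_{j_m}y_{j_m}^* .
\]

The event that $(j_N,\dots,j_{m+1})$ equals a given sequence depends only on the rows with those indices. Hence, conditionally on $\mathcal F_m$, the hidden rows are still independent and have their original laws. Moreover $j_m$, $Q_{j_m}$ and $Z_m$ are $\mathcal F_m$-measurable. Put $r_m:=Z_{m-1}/Z_m-1$, with $r_m:=0$ if $Z_m=0$. Applying Lemma \ref{lem:quad} conditionally, with $q=Z_m$, we obtain
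\begin{equation}\label{increments}
\E[r_m\mid\mathcal F_m]=0,\qquad \E\big[|r_m|^p\mid\mathcal F_m\big]\le C_p\,m^{-p/2}\quad(p\ge2).
\end{equation}

\medskip\noindent
\textbf{2. The first $N-L$ rows.} By \eqref{increments}, outside an event of probability at most $C_pNL^{-p/2}$, we have $r_m\ge-1/2$ for all $L<m\le N$. For $x\ge-1/2$,
\[
(1+x)(1-x+2x^2)=1+x^2(1+2x)\ge1 .
\]
Outside that event, therefore, $Z_L>0$ and
\[
\frac{Z_N}{Z_L}=\prod_{m=L+1}^N\frac1{1+r_m}\le W:=\prod_{m=L+1}^N(1-r_m+2r_m^2).
\]
The factors of $W$ are always positive. Successive conditioning and \eqref{increments} give $\E W\le\prod_{m=L+1}^N(1+C/m)\le N^C$, so $\P(W>e^L)\le N^Ce^{-L}$. Since $p$ is arbitrary and $L\ge N^\e$, we conclude that
\begin{equation}\label{ZL}
Z_L\ge e^{-L}N^NM(z)
\end{equation}
with overwhelming probability, uniformly in $z$.

\medskip\noindent
\textbf{3. The last $L$ rows.} Let $v$ be the list of the $N-L$ revealed rows. By \eqref{height}, independence, and $\E|y_j|^2=N(1+|z|^2)$,
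\[
Z_L\le\Gamma(v)\,\big(N(1+|z|^2)\big)^L .
\]
On the other hand, the distance from a row of $Y$ to the span of any other rows has the form $|cY|$ with $|c|\ge1$, so it is at least $\sqrt N\tau(z)$. Using \eqref{height} again,
\[
N^N|\det(X-z)|^2=\Gamma(v,y_{J_L})\ge\Gamma(v)\big(N\tau(z)^2\big)^L\ge Z_L\Big(\frac{\tau(z)^2}{1+|z|^2}\Big)^L .
\]
Lemma \ref{lem:lower} now follows from \eqref{ZL}, because $e(1+|z|^2)\le36N^2$ on $K$. \qed

\section{Proof of Lemma \ref{lem:small}}\label{sec:small}

Write $G(w):=(X-w)^{-1}$, and set
\[
\delta:=e^{-L},\qquad z_l:=z+l\delta\quad(1\le l\le L).
\]
Let $E_i(z)$ be the event that, for every $1\le l\le L$, the matrix $X-z_l$ is invertible and $|G(z_l)e_i|\ge\delta^{-3L}$.

\begin{lemma}\label{lem:shifts}
For any $D>0$ and large $N$, we have $\P(E_i(z))\le N^{-D}$ for all $z\in K$ and $1\le i\le N$.
\end{lemma}

We first deduce Lemma \ref{lem:small}.

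\begin{proof}[Proof of Lemma \ref{lem:small}]
Fix a realization of $X$. Each entry of $G(w)$ is an entry of the adjugate $\adj(X-w)$ divided by $\det(X-w)$, and these are polynomials in $w$ of degree at most $N$. Let $\Sigma$ be the set of all roots of these polynomials, ignoring any that vanish identically. Then $|\Sigma|\le N^3$.

Suppose that $\dist(z,\Sigma)>2NL\delta$ and $\tau(z)\le e^{-4L^2}=\delta^{4L}$. Then $X-z$ is invertible, and some entry of its inverse satisfies $|G_{ki}(z)|\ge\delta^{-4L}/N$. For every $\zeta\in\Sigma$ and every $l$,
\[
1-\frac1{2N}\le\frac{|z_l-\zeta|}{|z-\zeta|}\le1+\frac1{2N}.
\]
Hence $X-z_l$ is invertible. Factoring the numerator and the denominator of $G_{ki}$, we get
\[
|G_{ki}(z_l)|\ge\Big(1-\frac1{2N}\Big)^N\Big(1+\frac1{2N}\Big)^{-N}|G_{ki}(z)|\ge\frac{\delta^{-4L}}{4N}\ge\delta^{-3L}.
\]
So $E_i(z)$ occurs. We have shown that, for every realization of $X$,
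\[
\area\big\{z\in K:\tau(z)\le e^{-4L^2}\big\}\le\pi N^3(2NL\delta)^2+\sum_{i=1}^N\int_K\mathbf 1_{E_i(z)}\rdA(z).
\]
The first term is smaller than any power of $N$. Take expectations and apply Lemma \ref{lem:shifts}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shifts}]
Let $v_l$ be the $i$-th column of $\adj(X-z_l)$, normalized to length one; if that column vanishes, put $v_l=e_1$. The entries of this column are cofactors of the $i$-th row, so $v_l$ depends only on the other rows of $X$. Define
\[
V:=(v_1,\dots,v_L)\in\C^{N\times L},\qquad\Lambda:=\diag(z_1,\dots,z_L),\qquad R:=XV-V\Lambda .
\]
On $E_i(z)$, the vector $v_l$ is proportional to $G(z_l)e_i$. The $l$-th column of $R$ then has length $|(X-z_l)v_l|=|G(z_l)e_i|^{-1}$, and hence
\begin{equation}\label{Rsmall}
\|R\|\le\sqrt L\,\delta^{3L}.
\end{equation}

\medskip\noindent
\textbf{1. Linear independence.} We claim that on $E_i(z)\cap\Omega_0$,
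\begin{equation}\label{indep}
|Vc|\ge\delta^{2L}\qquad\text{for all unit vectors }c\in\C^L .
\end{equation}
On this event $\|X-z_k\|\le5N\le\delta^{-1}$ for every $k$. The identity $V(\Lambda-z_k)=(X-z_k)V-R$ therefore gives
\[
|V(\Lambda-z_k)c'|\le\delta^{-1}|Vc'|+\|R\|\qquad\text{whenever }|c'|\le1 .
\]
Given a unit vector $c$, choose $l$ with $|c_l|\ge L^{-1/2}$. We apply the last inequality once for each $k\ne l$, which is allowed since $\|\Lambda-z_k\|\le L\delta\le1$. This yields
\[
\Big|V\prod_{k\ne l}(\Lambda-z_k)\,c\Big|\le\delta^{-(L-1)}\big(|Vc|+L\|R\|\big).
\]
The vector on the left is $c_l\prod_{k\ne l}(z_l-z_k)\,v_l$, whose length is at least $L^{-1/2}\delta^{L-1}$. Together with \eqref{Rsmall}, this gives
\[
|Vc|\ge L^{-1/2}\delta^{2L-2}-L^{3/2}\delta^{3L}\ge\delta^{2L},
\]
as claimed.

\medskip\noindent
\textbf{2. The randomness of the $i$-th row.} Condition on all the other rows. This fixes $V$. If \eqref{indep} fails, then $E_i(z)\cap\Omega_0$ cannot occur, so assume that it holds. Then $V^+:=(V^*V)^{-1}V^*$ has norm at most $\delta^{-2L}$, and $\Pi:=VV^+$ is an orthogonal projection of rank $L$. The row vector $b:=-\sqrt N\,e_i^TV\Lambda V^+$ is also fixed by the conditioning, and $b\Pi=b$. By the definition of $R$,
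\[
(\xi_i+b)\Pi=\sqrt N\,e_i^TRV^+ .
\]
On $E_i(z)$, \eqref{Rsmall} thus implies
\[
(\xi_i+b)\Pi(\xi_i+b)^*\le NL\,\delta^{2L}\le L/2 .
\]
The conditional mean of the left side is $q=L+|b|^2\ge L$, and $\|\Pi\|=1$. By Lemma \ref{lem:quad} and Markov's inequality, the last bound has conditional probability at most $C_pq^{-p/2}\le C_pL^{-p/2}$. Consequently
\[
\P(E_i(z))\le\P(\Omega_0^c)+C_pN^{-\e p/2},
\]
and the lemma follows by taking $p$ large.
\end{proof}

\end{document}
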